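# Rational singularities of normalized orbit closures over special biserial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a module over a special biserial algebra in characteristic zero, and assume that no two indecomposable summands of $M$ have the same band and the same eigenvalue. We prove that the normalization of the orbit closure of $M$ has rational singularities. This covers all direct sums of string modules, and all rigid modules and maximal orbits over string algebras. The proof uses Frobenius splitting, Smith theory in characteristic two and a toric resolution.

## 1. Introduction and the main results

We work over an algebraically closed field $k$. Algebras and their modules are finite dimensional, and $[a,b]$ denotes the set of integers $j$ with $a\le j\le b$.

A module $M$ over a bound quiver algebra $kQ/I$ is a point of the affine space $\operatorname{rep}_Q(\mathbf d)$ of representations of its dimension vector. We denote its orbit under $\operatorname{GL}(\mathbf d)=\prod_i\operatorname{GL}(d_i)$ by $\mathcal O_M$. The corresponding orbit closure in the module variety is a fibre bundle over a smooth base with fibre $\overline{\mathcal O}_M$ [Bon], so the two varieties have the same singularities.

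Orbit closures are normal and Cohen–Macaulay for Dynkin quivers of types $\mathbb A$ and $\mathbb D$ [BZ1, BZ2] and for Brauer tree algebras [SZ]. In infinite tame type, Bobiński and Zwara obtained the same properties for indecomposable directing modules [BZ3], and Bobiński for maximal orbits of Euclidean quivers [Bob]. Carroll, Chindris, Kinser and Weyman proved normality of certain irreducible components of module varieties over special biserial algebras [CCKW]. General statements require normalization: Zwara found a direct sum of two string modules over the Kronecker algebra whose orbit closure is neither normal nor Cohen–Macaulay [Zw]. Lőrincz and Weyman showed that the normalization has rational singularities for the so-called 1-step representations of Euclidean quivers [LW]. This suggests asking whether normalized orbit closures over tame algebras always have rational singularities. We study the question for special biserial algebras, with no restriction on growth, global dimension or oriented cycles.

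A *side* of a quiver $Q$ is an element of $Q_0\times\{+,-\}$. A *sided quiver* is a finite quiver together with injective maps $\hat s,\hat t\colon Q_1\to Q_0\times\{+,-\}$ lifting the source and target maps $s,t$. An algebra $kQ/I$ is special biserial precisely when $Q$ can be sided in such a way that $\beta\alpha\in I$ whenever $\hat t\alpha=\hat s\beta$. Indeed, at each vertex the nonzero compositions of arrows form a partial matching between at most two incoming and at most two outgoing arrows, and one puts matched arrows on opposite sides. If moreover $I$ is generated by paths, the algebra is a string algebra. Gentle algebras and Brauer graph algebras are special biserial.

A *labelled graph* is a finite quiver $\Gamma$ with a morphism to $Q$ such that, at each vertex of $\Gamma$, at most one end of an arrow lies over each of the two sides. Its components are paths and cycles. A path defines a *string module*, with $k$ at each vertex and the identity on each arrow. A *band* is a cycle $C$ without nontrivial label-preserving automorphisms. We fix one representative of each band and one arrow in it. The *band module* $M(C,\lambda,m)$, $\lambda\in k^*$, has $k^m$ at each vertex, the upper triangular Jordan block $J_m(\lambda)$ on the chosen arrow, and identities elsewhere.

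A special biserial algebra is a quotient of the string algebra defined by the relations $\beta\alpha$ above and all sufficiently long paths. Hence each of its modules is a direct sum of string and band modules [BR]. In this convention a nonuniserial indecomposable projective-injective module is a band module with $m=1$.

We call $M$ *nonderogatory* if it has no direct summand of the form $M(C,\lambda,m)\oplus M(C,\lambda,m')$. There is no condition on the string summands.

**Theorem 1.1.** *Let $\operatorname{char}k=0$ and let $M$ be a nonderogatory module over a special biserial algebra. Then the normalization of $\overline{\mathcal O}_M$ has rational singularities. In particular, it is Cohen–Macaulay.*

Over a string algebra, $M(C,\lambda,m)\oplus M(C,\lambda,m')$ is a proper degeneration of $M(C,\lambda,m+m')$. This gives the following.

**Corollary 1.2.** *The conclusion of Theorem 1.1 holds for all direct sums of string modules. Over a string algebra it also holds whenever $\mathcal O_M$ lies in the closure of no other orbit, in particular when $\operatorname{Ext}^1(M,M)=0$.*

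We do not settle the question for the remaining modules over special biserial algebras, or for other tame algebras. Proposition 5.2 is a partial analogue in positive characteristic.

We deduce Theorem 1.1 from a vanishing theorem for the following smooth varieties. A *diagram* consists of a sided quiver $Q$, nonnegative integers $d_i$ $(i\in Q_0)$ and $r_\alpha$ $(\alpha\in Q_1)$, and permutations $w_i$ of $[1,d_i]$, subject to
$$a_\xi+b_\xi\le d_i\qquad\text{for each side }\xi=(i,\pm).\tag{1.1}$$
Here $a_\xi=r_\alpha$ if $\xi=\hat t\alpha$, and $b_\xi=r_\beta$ if $\xi=\hat s\beta$. These numbers are $0$ if there is no such arrow.

Choose a reduced word $w_i=s_{j_\ell}\cdots s_{j_1}$. Let $Z_i$ be the variety of sequences $F^0,\dots,F^\ell$ of complete flags in $k^{d_i}$ with $F^h_j=F^{h-1}_j$ for $j\ne j_h$. Put $F^{(i,+)}=F^0$, $F^{(i,-)}=F^\ell$ and $Z=\prod_iZ_i$. We define $Y\subseteq Z\times\operatorname{rep}_Q(\mathbf d)$ by the following conditions on a representation $N$:
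$$N_\alpha\bigl(F^{\hat s\alpha}_{d_{s\alpha}-r_\alpha+j}\bigr)\subseteq F^{\hat t\alpha}_j,\qquad\alpha\in Q_1,\ j\in[0,r_\alpha].$$
Thus $Y$ is the total space of a vector bundle $\bigoplus_\alpha\mathcal E_\alpha$ on $Z$, and the fibres of $\mathcal E_\alpha$ are spaces of upper triangular $r_\alpha\times r_\alpha$ matrices. Let $\partial$ be the sum of the divisors $F^{h-1}=F^h$ and of the divisors on which a diagonal entry of one of these matrices vanishes. Put $Y^\circ=Y\setminus\partial$. In Section 3 we define the monodromy functions $f_1,\dots,f_c\colon Y^\circ\to k^*$. For $\theta\in\mathbb R^c$ we write
$$D(\theta)=\theta_1\operatorname{div}f_1+\dots+\theta_c\operatorname{div}f_c ,$$
and $\lfloor D(\theta)\rfloor$ is obtained by rounding all coefficients down.

**Theorem 1.3.** *Let $\operatorname{char}k$ be $0$ or $2$. For every diagram, $H^n(Y,\mathcal O_Y(\lfloor D(\theta)\rfloor))=0$ for all $n>0$ and $\theta\in\mathbb R^c$.*

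Fixing the eigenvalues of the band summands amounts to taking a fibre of $f=(f_1,\dots,f_c)$, for which we use a general statement. Let $Y$ be any smooth variety, let $Y^\circ$ be the complement of finitely many prime divisors $\partial_j$, and let $f\colon Y^\circ\to(k^*)^c$ be a morphism. We call $f$ *monomial* if $Y$ is covered by open sets $U$ with smooth morphisms $(u_j)_{j\in J}\colon U\to k^J$ such that:

- $J$ indexes the divisors $\partial_j$ meeting $U$, and $\operatorname{div}u_j=\partial_j\cap U$;
- the $f_a$ are Laurent monomials in the $u_j$ whose exponent vectors form part of a basis of $\mathbb Z^J$.

**Theorem 1.4.** *Let $\operatorname{char}k=0$ and let $f$ be monomial. Assume that all the sheaves $\mathcal O_Y(\lfloor D(\theta)\rfloor)$ have no higher cohomology. Then each fibre $f^{-1}(\lambda)$ is a dense open subset of a normal scheme $V$, finite over $Y$, which has rational singularities and satisfies $H^n(V,\mathcal O_V)=0$ for $n>0$.*

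The varieties $Y$ are modelled on those which Lusztig used to define character sheaves [Lu]; for Frobenius splittings of related varieties see [HT]. When the two ends of every arrow have opposite signs, we obtain the vanishing for $\mathcal O_Y$ from van der Kallen's theory of $B$-modules. In general $Y$ is the fixed locus of an involution on a variety of this special kind, and we descend by Smith theory. The use of Tate cohomology in that step follows the idea of the Brauer homomorphism, as in [TV]. The resolution behind Theorem 1.4 adapts those of Bayer, Popescu and Sturmfels [BPS] and of Hanlon, Hicks and Lazarev [HHL].

Section 2 contains the proof of Theorem 1.4. In Section 3 we construct the monodromy functions and a Frobenius splitting of $Y$. Theorem 1.3 is proved in Section 4 and Theorem 1.1 in Section 5.

## 2. Fibres of monomial maps

We call a sheaf *acyclic* if it has no higher cohomology. A sheaf with a finite left resolution by acyclic sheaves is acyclic.

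*Proof of Theorem 1.4.* Write $D(\theta)=\sum_jD_j(\theta)\partial_j$. The $D_j$ are integral linear forms with no common nonzero zero. Hence the hyperplanes $D_j=n$, for $D_j\neq0$ and $n\in\mathbb Z$, divide $\mathbb R^c$ into relatively open bounded convex cells. The sheaf
$$\mathcal L_\gamma=\mathcal O_Y(\lfloor D(\theta)\rfloor),\qquad\theta\in\gamma,$$
depends only on the cell $\gamma$. We regard it as a sheaf of rational functions. If $\gamma'$ is a face of $\gamma$, then $\mathcal L_\gamma\subseteq\mathcal L_{\gamma'}$. The cellular boundary maps therefore give a complex
$$0\to\bigoplus_{\dim\gamma=c}\mathcal L_\gamma\to\dots\to\bigoplus_{\dim\gamma=0}\mathcal L_\gamma\to\mathcal A\to0,\qquad\mathcal A=\sum_\gamma\mathcal L_\gamma .\tag{2.1}$$

On a chart $U$, this is the flat pullback of the analogous $\mathbb Z^J$-graded complex on $k^J$. There a monomial $u^m$ belongs to $\mathcal L_\gamma$ exactly when $\gamma$ is contained in
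$$P_m=\{\theta\mid m_j+D_j(\theta)\ge0\text{ for all }j\in J\}.$$
The set $P_m$ is a closed convex union of cells. The part of degree $m$ of our complex is zero if $P_m$ is empty, and is the augmented cellular chain complex of $P_m$ otherwise. So (2.1) is exact. Cohomology commutes with direct sums, hence $\mathcal A$ is acyclic.

The same description shows that $\mathcal A$ is a sheaf of algebras, locally pulled back from the semigroup algebra $k[S]$, where
$$S=\mathbb Z^J\cap\bigl(\mathbb R^J_{\ge0}+D(\mathbb R^c)\bigr)$$
and $D$ is restricted to the coordinates in $J$. Since $D(\mathbb Z^c)$ is a direct summand of $\mathbb Z^J$, we have
$$k[S]\simeq k[f_1^{\pm1},\dots,f_c^{\pm1}]\otimes k[S'],$$
where $S'$ is the saturation of the image of $\mathbb N^J$ in $\mathbb Z^J/D(\mathbb Z^c)$. Thus the global sections $f_a-\lambda_a$ form a regular sequence on $\mathcal A$. By the Koszul resolution, $\mathcal B=\mathcal A/(f_1-\lambda_1,\dots,f_c-\lambda_c)$ is acyclic.

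Let $V$ be the relative spectrum of $\mathcal B$. It is finite over $Y$, because $k[S']$ is finite over $k[\mathbb N^J]$. Over $U$ it is smooth over the normal toric variety $\operatorname{Spec}k[S']$, so it is normal with rational singularities. The preimage of the open torus is $f^{-1}(\lambda)\cap U$, and it is dense because smooth maps are open. $\square$

## 3. Monodromy and Frobenius splitting

Fix a diagram. Consider the graph whose vertices are the pairs $(\xi,j)$, with $\xi=(i,\pm)$ a side and $j\in[1,d_i]$. Join $((i,+),j)$ to $((i,-),w_i(j))$. For $j\in[1,r_\alpha]$, join $(\hat s\alpha,d_{s\alpha}-r_\alpha+j)$ to $(\hat t\alpha,j)$. By (1.1) every vertex has degree at most two. We call the cycles of this graph *closed strands* and denote their number by $c$.

Attach the line bundle $F^\xi_j/F^\xi_{j-1}$ to $(\xi,j)$. On $Y^\circ$, every edge gives an isomorphism between the line bundles at its ends. For an edge coming from $\alpha$, this is the diagonal entry of $N_\alpha$. For the other edges it is a composite of one isomorphism for each step $F^{h-1},F^h$, defined as follows. In the plane $W=F^h_{j_h+1}/F^h_{j_h-1}$ the two flags determine lines $L$ and $L'$. We use the natural map $L\to W/L'$, the inverse of the natural map $L'\to W/L$, and the identity on all other subquotients. Both natural maps vanish to order one on the divisor $L=L'$.

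Orient the closed strands. Composing the isomorphisms around them gives $\operatorname{GL}(\mathbf d)$-invariant functions $f_1,\dots,f_c\colon Y^\circ\to k^*$.

**Lemma 3.1.** *The map $f$ is monomial, and its fibres are irreducible of codimension $c$. Each coefficient of $D(\theta)$ is a sum of at most two terms of the form $\pm\theta_a$, and does not depend on $k$.*

*Proof.* The last assertion is clear from the construction. The divisors $F^{h-1}=F^h$ have simple normal crossings in $Z$. Over a small open subset of $Z$, trivialize all the flags. As the functions $u_j$ take local equations of these divisors and the diagonal entries of the triangular matrices. Each $f_a$ is then a Laurent monomial times a unit coming from $Z$.

Every closed strand contains an edge coming from an arrow; choose one. The corresponding diagonal entry has exponent $\pm1$ in the monodromy of this strand and does not occur in the other monodromies. We absorb the unit into this entry, which shows that $f$ is monomial. Solving $f=\lambda$ for the chosen entries exhibits $f^{-1}(\lambda)$ as a locally trivial fibration over an open subset of $Z$, whose fibre is the product of a torus and an affine space. $\square$

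For the rest of the section let $\operatorname{char}k=p>0$, and let $\operatorname{Fr}$ be the absolute Frobenius morphism. On a smooth variety, sections of $\omega^{1-p}$ correspond to maps $\operatorname{Fr}_*\mathcal O\to\mathcal O$. We say that a section $\tau$ of $\omega^{-1}$ *splits* the variety if the map given by $\tau^{p-1}$ sends $1$ to a nonzero constant. We use the following standard facts; see [BK, §§1.3–1.4], and [Kn] for (b).

(a) The property can be tested on any dense open subset, and it is preserved by external products.

(b) A polynomial $g$, viewed as a section of $\omega^{-1}$, splits $k^n$ if its leading monomial for some graded monomial order is $x_1\cdots x_n$.

(c) If the variety is complete and $\tau$ vanishes on a smooth prime divisor, then $\tau$ splits the variety provided that the section obtained by adjunction splits the divisor.

(d) If $\tau$ splits the variety and vanishes on a reduced divisor $\partial$, then $\mathcal O\to\operatorname{Fr}^e_*\mathcal O(E)$ is a split monomorphism whenever $0\le E\le(p^e-1)\partial$.

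**Proposition 3.2.** *Some section of $\omega_Y^{-1}$ vanishes on $\partial$ and splits $Y$.*

*Proof.* On the side $(i,+)$ order the standard basis of $k^{d_i}$ as usual, and on the side $(i,-)$ order it in reverse. Let $\pi^\xi_j$ be the Plücker coordinate of $F^\xi_j$ given by the first $j$ coordinates in the order of $\xi$. Let $H^\xi_j$ be its divisor; thus $H^\xi_0=H^\xi_{d_i}=0$.

Put $\mathcal L(F)=\bigotimes_{0<j<d_i}(\det F_j)^{-1}$. The anticanonical bundle of the flag variety is $\mathcal L^2$. The relative tangent bundle of the $\mathbb P^1$-bundle which adds $F^h$ to the sequence is
$$\mathcal O(\{F^{h-1}=F^h\})\otimes\mathcal L(F^{h-1})^{-1}\otimes\mathcal L(F^h).$$
Hence $\omega_{Z_i}^{-1}$ has a section $\tau_i$ with divisor
$$\sum_h\{F^{h-1}=F^h\}+\sum_j\bigl(H_j^{(i,+)}+H_j^{(i,-)}\bigr).$$

The intersection of all the divisors $F^{h-1}=F^h$ is the flag variety. Repeated adjunction turns $\tau_i$ into the section $\prod_j\pi^{(i,+)}_j\pi^{(i,-)}_j$ on it, up to a scalar. On the chart of lower unitriangular matrices this is, up to sign, the product of the proper lower left minors. Use the graded lexicographic order, reading the entries row by row. Then the leading term of each minor is the product of its diagonal entries, and these diagonals contain every variable exactly once. By (a), (b) and (c), the product $\tau_Z$ of the $\tau_i$ splits $Z$.

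Let $Z'\subseteq Z$ be the complement of all the $H^\xi_j$. There $F^\xi$ is obtained from the standard flag of $\xi$ by a unique lower unitriangular matrix $g_\xi$. So we can write
$$N_\alpha=g_{\hat t\alpha}\begin{pmatrix}0&T_\alpha\\0&0\end{pmatrix}g_{\hat s\alpha}^{-1},$$
where $T_\alpha$ is upper triangular of size $r_\alpha$. The entries of the $T_\alpha$ identify $Y|_{Z'}$ with the product of $Z'$ and an affine space. For $j\in[1,r_\alpha]$, let $\Delta_{\alpha,j}$ be the upper right $j\times j$ minor of $T_\alpha$. It equals the upper right minor of $N_\alpha$, so it is regular on $Y$. Let $\eta_\alpha$ be the generator of $\det\mathcal E_\alpha$ over $Z'$ given by the matrix units. Then
$$\tau=\tau_Z\otimes\bigotimes_\alpha\bigl(\Delta_{\alpha,1}\cdots\Delta_{\alpha,r_\alpha}\,\eta_\alpha\bigr)$$
is a rational section of $\omega_Y^{-1}$. By (a) and (b) it splits $Y|_{Z'}$.

It remains to compute its divisor. The generator of $F^\xi_j/F^\xi_{j-1}$ given by the $j$th column of $g_\xi$ has divisor $H^\xi_{j-1}-H^\xi_j$. Write $r=r_\alpha$ and $d=d_{s\alpha}$. Summing over the entries of a triangular matrix, and over its diagonal entries, gives
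$$\operatorname{div}\eta_\alpha=-\sum_{j=1}^{r}\bigl(H^{\hat t\alpha}_j+H^{\hat s\alpha}_{d-j}\bigr),\qquad\operatorname{div}\Delta_{\alpha,r}=\partial_\alpha+H^{\hat t\alpha}_r+H^{\hat s\alpha}_{d-r},$$
where $\partial_\alpha$ is the part of $\partial$ belonging to $\alpha$. Using (1.1), we obtain
$$\operatorname{div}\tau=\partial+\sum_\alpha\sum_{j<r_\alpha}\operatorname{div}\Delta_{\alpha,j}+\sum_{\xi=(i,\pm)}\ \sum_{j=a_\xi}^{d_i-b_\xi}H^\xi_j\ \ge\ \partial .$$
Thus $\tau$ is regular, and it splits $Y$ by (a). $\square$

## 4. Vanishing of cohomology

Until the proof of Theorem 1.3 we keep the assumption $\operatorname{char}k=p>0$.

Let $W$ be an $n$-dimensional space with a complete flag, and let $B$ be the stabilizer of the flag. For integers $\nu=(\nu_1\ge\dots\ge\nu_n)$, let $\operatorname{Fl}_\nu(W)$ be the variety of partial flags with one subspace in each dimension $j$ such that $\nu_j>\nu_{j+1}$. The line bundle $\bigotimes_j(F_j/F_{j-1})^{-\nu_j}$ descends from the complete flag variety to an ample bundle $\mathcal L_\nu$ on $\operatorname{Fl}_\nu(W)$.

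For a Schubert variety $X\subseteq\operatorname{Fl}_\nu(W)$, we say that the $B$-module $H^0(X,\mathcal L_\nu)$ has *type P*. Its submodule of sections vanishing outside the open $B$-orbit of $X$ is said to have *type R*. These are the dual Joseph modules and the minimal relative Schubert modules of [vdK2]. We need three known results. In the first two, $B$ is taken inside $G=\operatorname{SL}(W)$.

**(V1)** Inducing a module of type P to a minimal parabolic subgroup gives a module of type P, and the higher derived functors of induction vanish on it [Ja, II.14].

**(V2)** Let $P$ have type P, let $R$ have type R, and let $E$ be a $G$-module with a good filtration. Then $P\otimes E$ has a filtration by modules of type P, and $H^n(B,P\otimes R)=0$ for $n>0$ ([Ma], [vdK1], [vdK2, Chapters 3 and 6]).

**(V3)** Let $T$ and $T'$ be $r$-dimensional spaces with complete flags, and let $\mathfrak b$ be the space of flag-preserving maps $T\to T'$. As a module over the product of the two Borel subgroups, $\operatorname{Sym}^m\mathfrak b^*$ has a filtration with quotients $E'\boxtimes E$. Here $E'$ is a module of type P attached to $T'$ and a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $m$, and $E$ is a module of type R attached to $T$ and $\lambda^*=(-\lambda_r,\dots,-\lambda_1)$.

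Statement (V3) is van der Kallen's filtration [vdK1] in the form given by Brion and Polo [BP]. They construct it on the spaces of sections of line bundles over the closure of a Borel subgroup in the wonderful compactification. For $\operatorname{PGL}(r)$ this closure maps birationally onto $\mathbb P(\mathfrak b)$, so the sections of the pullback of $\mathcal O(m)$ are $\operatorname{Sym}^m\mathfrak b^*$. Passing to transposed maps shows that (V3) also holds with the two types exchanged.

For a $B$-module $E$ and a side $\xi$, we write $E(F^\xi)$ for the vector bundle associated with $E$ and the flag $F^\xi$.

**Lemma 4.1.** *If $P$ has type P and $R$ has type R, then the bundle $P(F^{(i,+)})\otimes R(F^{(i,-)})$ on $Z_i$ is acyclic.*

*Proof.* Forget the flags $F^0,\dots,F^{\ell-1}$ one after another. By (V1), the derived direct image on the variety of flags $F^\ell$ is the bundle associated with $P'\otimes R$, for some $P'$ of type P. Its cohomology is $H^n(B,P'\otimes k[G]\otimes R)$. Since $k[G]$ has a good filtration [Ja, II.4.20], the claim follows from (V2). $\square$

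We call a sided quiver *oriented* if $\hat s\alpha$ and $\hat t\alpha$ have opposite signs for every arrow $\alpha$.

**Proposition 4.2.** *If $Q$ is oriented, then $\mathcal O_Y$ is acyclic.*

*Proof.* We have to show that each bundle $\bigotimes_\alpha\operatorname{Sym}^{m_\alpha}\mathcal E_\alpha^*$ on $Z$ is acyclic. Filter each factor by (V3), choosing type P at the end of $\alpha$ with sign $+$ and type R at the other end.

Consider a quotient of the resulting filtration and a side $\xi=(i,\pm)$. This side contributes a module $E'\boxtimes E$, where $E'$ is attached to $T'=F^\xi_{a_\xi}$ and a partition $\lambda$, and $E$ is attached to $T=k^{d_i}/F^\xi_{d_i-b_\xi}$ and $\mu^*$, for a partition $\mu$. Both factors have the same type.

By (1.1) we can form the nonincreasing sequence $\nu=(\lambda,0,\dots,0,\mu^*)$ of length $d_i$. There is a $B$-equivariant closed embedding
$$\operatorname{Fl}_\lambda(T')\times\operatorname{Fl}_{\mu^*}(T)\to\operatorname{Fl}_\nu(k^{d_i}).$$
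It takes products of Schubert cells to Schubert cells, and it pulls $\mathcal L_\nu$ back to $\mathcal L_\lambda\boxtimes\mathcal L_{\mu^*}$. Hence, as a module over the stabilizer of $F^\xi$, the product $E'\boxtimes E$ has type P if $\xi=(i,+)$ and type R if $\xi=(i,-)$.

Each quotient of the filtration is therefore an external product of bundles covered by Lemma 4.1. We conclude by the Künneth formula. $\square$

Not every sided quiver can be made oriented by relabelling its sides; a loop $\alpha$ with $\hat s\alpha=\hat t\alpha$ is the simplest example. To treat the general case we need the following lemma.

**Lemma 4.3.** *Let $S$ be a perfect commutative ring of characteristic $2$ with an automorphism $\sigma$ such that $\sigma^2=1$. Let $\overline S$ be its quotient by the radical $\mathfrak j$ of the ideal generated by $(1+\sigma)S$. Then the natural map $S^\sigma/(1+\sigma)S\to\overline S$ is bijective.*

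*Proof.* An element $x$ has the same image in $\overline S$ as the invariant element $(x\sigma(x))^{1/2}$. This proves surjectivity.

Now let $x\in S^\sigma\cap\mathfrak j$. For some power $q$ of $2$ we have $x^q=\sum_iy_it_i$ with $y_i\in S$ and $t_i\in(1+\sigma)S$. Then
$$x^{2q}=x^q\sigma(x^q)=\sum_iy_i\sigma(y_i)\,t_i^2+\sum_{i<j}(1+\sigma)\bigl(y_i\sigma(y_j)\bigr)\,t_it_j .$$
This lies in $(1+\sigma)S$, which is an ideal of $S^\sigma$. Squaring is an automorphism of $S$ commuting with $\sigma$, so $x\in(1+\sigma)S$. $\square$

**Proposition 4.4.** *If $p=2$, then $\mathcal O_Y$ is acyclic for every diagram.*

*Proof.* We construct an oriented double cover of $Q$. Its vertices are the pairs $(i,\varepsilon)$ with $\varepsilon=\pm$. The side of $(i,\varepsilon)$ lying over the side $(i,\eta)$ of $Q$ is given the sign $\varepsilon\eta$. Each arrow has exactly two lifts whose ends have opposite signs, and these are the arrows of the cover.

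Lift the numbers $d_i$, $r_\alpha$ and the reduced words, reading a word backwards at the vertices where the signs of the sides have been exchanged. Let $\widetilde Y$ be the variety of the resulting diagram. The deck transformation defines an involution $\sigma$ of $\widetilde Y$. A point is fixed exactly when its data on the two sheets agree, so the reduced fixed locus is $Y$.

The variety $\widetilde Y$ is quasi-projective, so it has a finite cover by $\sigma$-stable affine open sets. By Proposition 4.2, the augmented Čech complex of $\mathcal O_{\widetilde Y}$ is exact. Passing to the direct limit under Frobenius, we get an exact complex
$$K\colon\quad0\to K^{-1}\to K^0\to\dots\to K^n\to0 .$$
Its terms are perfect rings with an action of $\sigma$. Its differentials are sums of equivariant ring homomorphisms, so they induce a complex $\overline K$ with terms $\overline{K^a}$.

Form the double complex with columns
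$$\cdots\xrightarrow{1+\sigma}K^a\xrightarrow{1+\sigma}K^a\xrightarrow{1+\sigma}\cdots ,$$
and the analogous double complex for $\overline K$, in which the vertical maps are zero. Both have finitely many nonzero columns. The first has exact rows, so its total complex is exact. By Lemma 4.3, the projection from the first to the second is a quasi-isomorphism on each column. Hence the second total complex is exact too. It is a direct sum of shifts of $\overline K$, so $\overline K$ is exact.

In nonnegative degrees, $\overline K$ is the direct limit under Frobenius of a Čech complex of $\mathcal O_Y$. Thus every class in $H^n(Y,\mathcal O_Y)$, $n>0$, is killed by a power of Frobenius. But Frobenius is injective on these groups by Proposition 3.2, so they vanish. $\square$

*Proof of Theorem 1.3.* Suppose first that $\operatorname{char}k=2$. Consider the arrangement of hyperplanes
$$2\theta_a\in\mathbb Z,\qquad\theta_a\pm\theta_b\in\mathbb Z\quad(a\ne b).$$
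Its cells are bounded and its vertices lie in $\frac12\mathbb Z^c$. By Lemma 3.1, $\lfloor D(\theta)\rfloor$ is constant on each cell. We may therefore assume that $q\theta\in\mathbb Z^c$ for some $q=2^e$.

Put $L=\lfloor D(\theta)\rfloor$ and $E=D(q\theta)-qL$. Then $0\le E\le(q-1)\partial$. By Proposition 3.2, fact (d) and the projection formula, $\mathcal O_Y(L)$ is a direct summand of $\operatorname{Fr}^e_*\mathcal O_Y(qL+E)$. The divisor $qL+E=D(q\theta)$ is principal. So $\mathcal O_Y(L)$ is a direct summand of $\operatorname{Fr}^e_*\mathcal O_Y$, and it is acyclic by Proposition 4.4.

Now let $\operatorname{char}k=0$. The variety $Z$ comes from a smooth projective scheme over $\mathbb Z$, on which $\mathcal E=\bigoplus_\alpha\mathcal E_\alpha$ is defined. For each component of $\partial$, the associated line bundle is pulled back from a line bundle on this scheme. Hence $\mathcal O_Y(L)$ is the pullback of a line bundle $\mathcal N$ defined over $\mathbb Z$, and over every field
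$$H^n(Y,\mathcal O_Y(L))=\bigoplus_{m\ge0}H^n(Z,\mathcal N\otimes\operatorname{Sym}^m\mathcal E^*).$$
For $n>0$ each summand vanishes in characteristic $2$. By semicontinuity it vanishes in characteristic $0$. $\square$

## 5. Orbit closures

Let $M$ be a nonderogatory module. In this section we attach a diagram to $M$; the characteristic is arbitrary for now.

Let $\Gamma$ be the labelled graph with one component for each indecomposable summand of $M$. Then $M=\bigoplus_{v\in\Gamma_0}M_v$ as a vector space, each $M_v$ has an ordered basis, and each arrow of $\Gamma$ acts by an invertible upper triangular matrix. We order these bases in the spirit of Gelfand and Ponomarev [GP], but weigh the two directions along $\Gamma$ equally. This will ensure that two walks running side by side change their order at most once.

A *port* is a pair $x=(v,\pm)$ with $v\in\Gamma_0$; it lies over a side of $Q$. We denote the other port of $v$ by $\bar x$. Put $e(x)=-1$ if an arrow of $\Gamma$ ends at $x$, and $e(x)=1$ if an arrow starts at $x$. In both cases let $x'$ be the port at the other end of this arrow. Otherwise call $x$ *free* and put $e(x)=0$. Define real numbers by
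$$\begin{aligned}g(x)&=0,&h(x)&=g(\bar x)&&\text{if $x$ is free},\\ g(x)&=e(x)+\tfrac14\,g(\overline{x'}),\quad&h(x)&=g(\bar x)+g(\overline{x'})\quad&&\text{otherwise}.\end{aligned}$$
On a cycle, $g$ is given by the resulting convergent series. Since $|g(x)-e(x)|\le\frac13$, the inequality $e(x)<e(y)$ implies $g(x)<g(y)$. Note also that $h(x)=h(x')$.

Fix an auxiliary total order on the set of arrows and free ports of $\Gamma$ in which each component of $\Gamma$ forms an interval. Order the ports over a given side first by $e$, then by $h$, and finally by the auxiliary order. The arrows of $\Gamma$ over $\alpha\in Q_1$ then appear in the same order at $\hat s\alpha$ and at $\hat t\alpha$.

Replace each port $(v,\pm)$ by the ordered basis of $M_v$. For each $i\in Q_0$ this gives two orderings of a basis of $M_i$, hence two flags $F^{(i,\pm)}$. Let $w_i$ take the position of a vector in the first ordering to its position in the second. With $r_\alpha=\operatorname{rank}M_\alpha$ we obtain a diagram.

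Since the chosen words are reduced, a sequence in $Z_i$ with distinct consecutive flags is the same as a pair of flags in relative position $w_i$. So our flags and $M$ define a point $z\in Y^\circ$. A summand $M(C,\lambda,m)$ contributes $m$ closed strands, and a string summand contributes none.

**Proposition 5.1.** *The orbit $\operatorname{GL}(\mathbf d)\cdot z$ is dense in $f^{-1}(f(z))$.*

*Proof.* Let $\mathfrak h\subseteq\prod_i\operatorname{End}_k(M_i)$ be the subalgebra preserving all the flags $F^\xi$. Let $E$ be the fibre of $Y\to Z$ containing $z$, and consider
$$\delta\colon\mathfrak h\to E,\qquad\delta(\varphi)_\alpha=\varphi_{t\alpha}M_\alpha-M_\alpha\varphi_{s\alpha}.$$
The stabilizer of $z$ is the group of units of $\operatorname{Ker}\delta$, and $\dim Y=\dim\operatorname{GL}(\mathbf d)-\dim\mathfrak h+\dim E$. Hence the orbit of $z$ has codimension $\dim\operatorname{Coker}\delta$ in $Y$. By Lemma 3.1 it suffices to show that this number equals $c$.

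Let $\Pi=\Gamma\times_Q\Gamma$. Its vertices are the pairs $(v,u)$ over a common vertex of $Q$, and its arrows are the pairs of arrows over a common arrow. It is again a labelled graph.

The space $\mathfrak h$ is a direct sum of blocks indexed by the vertices of $\Pi$. For $v\ne u$ the block is $\operatorname{Hom}_k(M_u,M_v)$ if $v$ precedes $u$ on both sides, and zero otherwise. For $v=u$ it consists of the upper triangular matrices. Likewise $E$ is a direct sum of blocks indexed by the arrows of $\Pi$. For two distinct arrows of $\Gamma$, the block is a full space of matrices if the first precedes the second, and zero otherwise.

Suppose that a port $x$ precedes a port $y$. If $e(y)=-1$ then $e(x)=-1$, and if $e(x)=1$ then $e(y)=1$. Therefore $\delta$ maps the block of a vertex of $\Pi$ into the blocks of the adjacent arrows. So we may treat the components of $\Pi$ separately.

No component of $\Gamma$ has a nontrivial label-preserving automorphism. For a path this holds because a reflection would reverse an arrow or exchange the two ports of a vertex. For the same reason, all automorphisms of the universal cover of a band are translations, and the band is the quotient by the whole automorphism group. Hence every cycle in $\Pi$ is the graph of the unique isomorphism between two isomorphic cycles of $\Gamma$.

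*Paths in $\Pi$ outside the diagonal.* Number the vertices of the path by $0,\dots,n$ and its arrows by $1,\dots,n$, so that arrow $j$ joins the vertices $j-1$ and $j$. Let $(x_0,y_0)$ and $(x_{n+1},y_{n+1})$ be the unused pairs of ports at the two ends. In each of these pairs, either the values of $e$ differ or both ports are free. For $j\in[0,n+1]$, put $\varepsilon_j=+$ if the first member of the $j$th pair (of ports or of arrows) precedes the second, and $\varepsilon_j=-$ otherwise.

We claim that the sequence $\varepsilon_0,\dots,\varepsilon_{n+1}$ changes sign at most once. Put
$$A=g(y_0)-g(x_0),\qquad A'=g(y_{n+1})-g(x_{n+1}).$$
The difference of the values of $h$ along arrow $j$ is
$$4^{1-j}A+4^{j-n}A'.\tag{5.1}$$
If $A\ne0$, then $\varepsilon_0$ is the sign of $A$. If $A=0$, then $x_0$ and $y_0$ are free and $h(y_0)-h(x_0)=4^{-n}A'$. The symmetric statements hold at the other end. There are three cases.

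- If $AA'<0$, then (5.1) is strictly monotone in $j$: decreasing if $A>0$ and increasing if $A<0$. The sign changes exactly once, however a possible tie is broken.
- If $AA'\ge0$ and $(A,A')\ne(0,0)$, then all the signs agree.
- If $A=A'=0$, then the path is the graph of an isomorphism between two paths of $\Gamma$, which must be distinct components. All comparisons are made by the auxiliary order, so all the signs agree.

This proves the claim. After reversing the numbering if necessary, the plus signs form an initial segment. If the block of arrow $j$ is nonzero, then $\varepsilon_{j-1}=\varepsilon_j=+$. So the block of vertex $j-1$ is a full space of matrices, and it maps isomorphically onto the block of arrow $j$. Solving for these blocks in decreasing order of $j$ shows that $\delta$ is surjective on this component.

*Paths in the diagonal.* All blocks are one-dimensional, and $\delta$ is surjective by the same argument.

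*Cycles outside the diagonal.* Such a cycle comes from two summands $M(C,\lambda,m)$ and $M(C,\mu,m')$. Since $M$ is nonderogatory, $\lambda\ne\mu$. Corresponding ports have equal values of $e$ and $h$, so either all blocks are zero or all are full. In the second case, eliminating the arrows acting by identities identifies the cokernel with that of
$$\varphi\mapsto\varphi J_{m'}(\mu)-J_m(\lambda)\varphi .$$
This map is bijective.

*Cycles in the diagonal.* For a summand $M(C,\lambda,m)$, we obtain in the same way the cokernel of $\varphi\mapsto[\varphi,J_m(\lambda)]$ on upper triangular matrices. The kernel consists of the polynomials in $J_m(\lambda)$, so the cokernel has dimension $m$.

Adding up the contributions gives $\dim\operatorname{Coker}\delta=c$. $\square$

*Proof of Theorem 1.1.* By Lemma 3.1 and Theorem 1.3, we may apply Theorem 1.4 to the fibre of $f$ through $z$. We obtain a normal variety $V$ with rational singularities and acyclic structure sheaf. It is finite over $Y$, hence proper over $\operatorname{rep}_Q(\mathbf d)$. By Proposition 5.1 it contains $\operatorname{GL}(\mathbf d)\cdot z$ as a dense open subset, so its image is $\overline{\mathcal O}_M$.

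Let $X$ be the normalization of $\overline{\mathcal O}_M$ and let $\pi\colon V\to X$ be the induced map. A general fibre of $\pi$ has a dense subset isomorphic to $\operatorname{Aut}(M)\cdot z$. It is irreducible, because $\operatorname{Aut}(M)$ is connected. Hence $\pi_*\mathcal O_V=\mathcal O_X$. Since $X$ is affine and $\mathcal O_V$ is acyclic, the natural map
$$\mathcal O_X\to R\pi_*\mathcal O_V$$
is an isomorphism. By a theorem of Kovács [Ko, Theorem 1], if $V$ has rational singularities and this map has a left inverse, then $X$ has rational singularities. $\square$

Part of the argument survives in positive characteristic.

**Proposition 5.2.** *Let $\operatorname{char}k=p>0$, and assume that $p=2$ or that $Q$ is oriented. If $M$ is a direct sum of pairwise nonisomorphic string modules, then the normalization of $\overline{\mathcal O}_M$ is Cohen–Macaulay.*

*Proof.* Here $c=0$. The matrix entries of an endomorphism of $M$ are constant on each component of $\Pi$. They vanish on a path unless $e(x)\le e(y)$ for both of its unused pairs of ports $(x,y)$. For such a path outside the diagonal we have $A,A'\ge0$, and these numbers are not both zero, because the summands are nonisomorphic. So all its signs are $+$.

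Thus $\operatorname{End}(M)\subseteq\mathfrak h$. Consequently, the projection maps the orbit of $z$ isomorphically onto $\mathcal O_M$, and it induces a proper birational map $\pi\colon Y\to X$ to the normalization.

The orbit of $z$ is all of $Y^\circ$. Indeed, $\operatorname{GL}(\mathbf d)$ is transitive on the image of $Y^\circ$ in $Z$. Since $\Gamma$ is a forest, the diagonal torus is transitive on the tuples of nonzero diagonal entries. The unipotent radical of the group of units of $\mathfrak h$ acts on the affine subspace of $E$ where all these entries equal $1$. The orbit of $z$ there is open by the proof of Proposition 5.1, and closed because the group is unipotent.

Hence the exceptional locus of $\pi$ is contained in $\partial$. By a theorem of Mehta and van der Kallen [BK, Theorem 1.3.14], if a splitting section of $\omega_Y^{-1}$ vanishes on the exceptional locus, then $R^n\pi_*\omega_Y=0$ for $n>0$. Proposition 3.2 provides such a section. Propositions 4.2 and 4.4 give $R\pi_*\mathcal O_Y=\mathcal O_X$. By Grothendieck duality, $X$ is Cohen–Macaulay. $\square$
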